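\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\co}{\colon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Dilations of semigroups of factorizable Markov maps by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Arhancet's theorem that a weak* continuous semigroup of factorizable Markov maps, on any von Neumann algebra with a normal faithful state, is dilated by a weak* continuous group of state preserving $*$-automorphisms. We glue finitely many factorizations, average with an invariant mean, and cut by a support projection. The argument needs no theory of ultraproducts of von Neumann algebras, no compact semitopological semigroups and no noncommutative $\L^p$-spaces. It also proves, instead of assuming, the dilation theorem for a single factorizable map. Finally, we show that the dilation has the Markov property.
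\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics subject classification:} Primary 47A20, 46L55; Secondary 46L53, 47D07.\\
\textit{Key words and phrases:} Markov semigroups, dilations, factorizable maps, invariant means.}}

\section{Introduction}
\label{sec:intro}

A dilation represents an irreversible evolution as the compression of a reversible one. For positive contractions on classical $\L^p$-spaces, dilations were obtained by Akcoglu and Sucheston \cite{AkS} in discrete time and by Fendler \cite{Fen} in continuous time. Junge and Le Merdy \cite{JLM} showed that completely positive contractions on noncommutative $\L^p$-spaces need not have such dilations. There is nevertheless a good theory on von Neumann algebras, which goes back to K\"ummerer \cite{Kum}. We use the terminology of \cite{AnD,HaM,Arh}. Throughout the paper, a \emph{pair} $(M,\phi)$ is a von Neumann algebra with a normal faithful state, and $\sigma^\phi$ is the modular group of $\phi$. No separability is assumed.

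\begin{defi}
Given pairs $(M,\phi)$ and $(N,\psi)$, a unital completely positive map $T\co M\to N$ is \emph{Markov} if $\psi\circ T=\phi$ and $T\sigma_t^\phi=\sigma_t^\psi T$ for all $t\in\R$. A Markov $*$-monomorphism is called an \emph{embedding}. A Markov map $T$ on $(M,\phi)$ is \emph{factorizable} if $T=J_0^*J_1$ for two embeddings $J_0,J_1$ of $(M,\phi)$ into a common pair.
\end{defi}

Here $J_0^*$ is the conditional expectation associated with $J_0$, see Section \ref{sec:prelim}. A family $(T_t)$ of operators on $M$ is \emph{weak* continuous} if $t\mapsto\rho(T_t(x))$ is continuous for all $x\in M$ and $\rho\in M_*$. Semigroups satisfy $T_0=\Id$.

\begin{defi}
A semigroup $(T_t)_{t\geq0}$ of Markov maps on $(M,\phi)$ is \emph{dilatable} if one can find a pair $(N,\psi)$, an embedding $J\co M\to N$ and a weak* continuous group $(U_t)_{t\in\R}$ of $\psi$-preserving $*$-automorphisms of $N$ with
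$$
T_t=J^*U_tJ,\qquad t\geq0.
$$
\end{defi}

In this situation $U_tJ$ is an embedding, so every $T_t$ is factorizable. Our purpose is to give a simple proof of the converse, which is the main result of \cite{Arh}.

\begin{thm}[Arhancet]
\label{thm:main}
On any pair $(M,\phi)$, every weak* continuous semigroup $(T_t)_{t\geq0}$ of factorizable Markov maps is dilatable.
\end{thm}

The only earlier proof that we know in this generality is the original one. It dilates each $T_{1/n}$ by the theorem of Haagerup and Musat \cite[Theorem 4.4]{HaM}, which builds on work of Anantharaman-Delaroche, K\"ummerer and K\"ostler. It then forms the Ocneanu ultraproduct of these dilations and obtains an action of $\Q$. The continuous part of this action is extracted with the kernel of a compact semitopological semigroup and the uniform convexity of noncommutative $\L^p$-spaces. Lastly, the action is extended to $\R$. A shorter passage from discrete to continuous time, again by ultraproducts, was given by Caspers, Junge, Sukochev and Zanin \cite[Theorem 3.2]{CJSZ}. It concerns selfadjoint semigroups and traces, and produces a filtration with a family of embeddings instead of a group of automorphisms.

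Our proof rests on the observation that normality, faithfulness, modular covariance and continuity can all be ignored while the dilation is being built. Any purely $\mathrm{C}^*$-algebraic dilation with an invariant state can be repaired afterwards (Proposition \ref{prop:repair}), because the support of the state automatically commutes with the copy of $M$. With so few requirements left, one averaging formula turns finite chains of factorizations into a dilation, directly for all real times. Beyond basic operator algebra theory, we use only Takesaki's theorem on conditional expectations and the amalgamated free product of two von Neumann algebras. Both already underlie the discrete time theorem from which \cite{Arh} starts.

The individual tools have precedents. Gluing factorizations by amalgamated free products is due to Anantharaman-Delaroche \cite[Section 6]{AnD}, see also \cite[Proposition 2]{Ric}. Averaging translates to obtain an invariant state is the classical idea of Krylov and Bogolyubov. Cutting by the support of a limit state is familiar from the theory of ultraproducts, see \cite[Section 4]{Nou} and \cite[Proposition 3.15]{AnH}. The identity \eqref{eq:increment} is the usual one behind the continuity of Hilbert space dilations, and appears for traces in the proof of \cite[Lemma 3.4]{CJSZ}.

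Section \ref{sec:prelim} states the background results. Theorem \ref{thm:main} is proved in Section \ref{sec:dilations}. Section \ref{sec:markov}, which is a complement, establishes the Markov property of our dilation.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Conditional expectations}
Let $j\co M\to A$ be a unital $*$-homomorphism into a unital $\mathrm{C}^*$-algebra. By an \emph{expectation for $j$} we mean a unital positive linear map $E\co A\to M$ such that
\begin{equation}
\label{eq:bimodule}
E\big(j(x)\,a\,j(y)\big)=xE(a)y,\qquad x,y\in M,\ a\in A.
\end{equation}
In particular $Ej=\Id$.

Takesaki's theorem \cite{Tak} says that a von Neumann subalgebra $B$ of a pair $(N,\psi)$ is the range of a normal $\psi$-preserving conditional expectation if and only if it is invariant under $\sigma^\psi$. In that case, $\sigma^\psi$ restricts to the modular group of $\psi|_B$.

Thus every embedding $J\co(M,\phi)\to(N,\psi)$ has a normal expectation $J^*$ with $\phi\circ J^*=\psi$. It is characterized by
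\begin{equation}
\label{eq:adjoint}
\phi\big(J^*(a)x\big)=\psi\big(aJ(x)\big),\qquad a\in N,\ x\in M,
\end{equation}
and so $(KJ)^*=J^*K^*$ for composable embeddings. Conversely, suppose that a normal unital $*$-homomorphism $J\co M\to N$ has a normal expectation $E$ with $\phi\circ E=\psi$. Then $J$ is injective and state preserving, and $JE$ is a normal $\psi$-preserving conditional expectation onto $J(M)$. By Takesaki's theorem $J$ is an embedding, and $E=J^*$ by \eqref{eq:bimodule} and \eqref{eq:adjoint}.

\paragraph{Amalgamated free products}
Let $P_1\supset M\subset P_2$ be $\sigma$-finite von Neumann algebras with normal faithful conditional expectations $E_i\co P_i\to M$. Their amalgamated free product \cite{Voi,Ued1} is a von Neumann algebra $Q$ containing $P_1$ and $P_2$, with a normal faithful conditional expectation $E\co Q\to M$ which extends $E_1$ and $E_2$ and vanishes on alternating words in $\ker E_1$ and $\ker E_2$. For a normal faithful state $\phi$ on $M$, the group $\sigma^{\phi\circ E}$ restricts to $\sigma^{\phi\circ E_i}$ on $P_i$ \cite[Theorem 2.6]{Ued1}. These statements are collected in \cite[Section 2]{Ued2}. We need only the following consequence.

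\begin{lemma}
\label{lem:glue}
Given embeddings $I_i\co(M,\phi)\to(P_i,\psi_i)$, $i=1,2$, there are a pair $(Q,\chi)$ and embeddings $K_i\co P_i\to Q$ such that $K_1^*K_2=I_1I_2^*$.
\end{lemma}

\begin{proof}
Identify $M$ with $I_i(M)$, take $E_i=I_i^*$ above, and put $\chi=\phi\circ E$. The inclusions $K_i\co P_i\to Q$ are embeddings. For $a\in P_1$ and $b\in P_2$ we have $E\big((b-E_2(b))(a-E_1(a))\big)=0$, that is, $E(ba)=E_2(b)E_1(a)$. Hence $\chi(ba)=\psi_1(E_2(b)a)$, and \eqref{eq:adjoint} gives $K_1^*(b)=E_2(b)$.
\end{proof}

\paragraph{Supports and means}
The support of a normal state $\omega$ on a von Neumann algebra $W$ is the projection $p$ such that $1-p$ is the largest projection annihilated by $\omega$. The state $\omega$ is faithful on $pWp$, and $p$ is fixed by every $\omega$-preserving $*$-automorphism. Finally, since $\R$ is abelian, there is a translation invariant state on the algebra $\ell^\infty(\R)$ of all bounded functions on $\R$, called an invariant mean.

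\section{Dilations of semigroups}
\label{sec:dilations}

We begin with finitely many times. This is the only place where factorizability is used.

\begin{lemma}
\label{lem:chain}
Let $(T_t)_{t\geq0}$ be a semigroup of factorizable Markov maps on $(M,\phi)$ and let $F\subset\R$ be finite and nonempty. There are a pair $(P_F,\psi_F)$ and embeddings $j_{F,s}\co M\to P_F$, $s\in F$, such that
\begin{equation}
\label{eq:chain}
j_{F,s}^*\,j_{F,t}=T_{t-s},\qquad s,t\in F,\ s\leq t.
\end{equation}
\end{lemma}

\begin{proof}
For a singleton, take $M$ and the identity map. Suppose that embeddings $j_s=j_{F,s}$ have been constructed for $F$, and let us add a point $u>r=\max F$. Write $T_{u-r}=J_0^*J_1$. Lemma \ref{lem:glue}, applied to $j_r$ and $J_0$, provides embeddings $K_1,K_2$ with $K_1^*K_2=j_rJ_0^*$. For $F\cup\{u\}$, use the embeddings $K_1j_s$ at the times $s\in F$ and $K_2J_1$ at the time $u$. The old relations persist since $K_1^*K_1=\Id$. The relation for $s=t=u$ is trivial, and for $s\in F$
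$$
(K_1j_s)^*K_2J_1=j_s^*j_r\,J_0^*J_1=T_{r-s}T_{u-r}=T_{u-s}.\qedhere
$$
\end{proof}

Next we show that a very weak kind of dilation suffices. In the following statement, $j$ and $E$ need not be normal, $\omega$ need not be faithful, and $t\mapsto\alpha_t$ need not be continuous in any sense.

\begin{prop}
\label{prop:repair}
Let $(T_t)_{t\geq0}$ be a weak* continuous semigroup of Markov maps on $(M,\phi)$. Suppose that there are a unital $\mathrm{C}^*$-algebra $A$, a group $(\alpha_t)_{t\in\R}$ of $*$-automorphisms of $A$, a unital $*$-homomorphism $j\co M\to A$ and an expectation $E$ for $j$ such that
\begin{enumerate}
\item[$(1)$] the state $\omega=\phi\circ E$ is invariant under every $\alpha_t$,
\item[$(2)$] $E\alpha_tj=T_t$ for all $t\geq0$.
\end{enumerate}
Then $(T_t)_{t\geq0}$ is dilatable.
\end{prop}

\begin{proof}
Extend $\alpha_t$ to a normal $*$-automorphism of $A^{**}$. Extend $E$ to a normal positive map $A^{**}\to M$, namely the adjoint of $M_*\to A^*$, $\rho\mapsto\rho\circ E$. Since $A$ is weak* dense in $A^{**}$, the group law, \eqref{eq:bimodule} and $(1)$ remain true for the extensions, which we denote by the same letters.

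\smallskip
\noindent\textit{The support.} Let $p\in A^{**}$ be the support of $\omega$ and let $q=1-p$. By $(1)$, $\alpha_t(p)=p$. As $\phi$ is faithful and $\phi(E(q))=0$, we have $E(q)=0$. The Cauchy--Schwarz inequality for the functionals $\rho\circ E$, $\rho\in M_*^+$, then gives
\begin{equation}
\label{eq:corner}
E(pap)=E(a),\qquad a\in A^{**}.
\end{equation}
For a unitary $u\in M$, we have
$$
\omega\big(j(u)qj(u)^*\big)=\phi\big(uE(q)u^*\big)=0,
$$
so $j(u)qj(u)^*\leq q$. The same inequality for $u^*$ forces equality. Therefore $p$ commutes with $j(M)$, and $J(x)=pj(x)$ defines a unital $*$-homomorphism $J\co M\to pA^{**}p$.

\smallskip
\noindent\textit{The dilation.} Let $N_0$ be the $*$-algebra generated by all the $\alpha_tJ(M)$, $t\in\R$, and let $N$ be its weak* closure in $pA^{**}p$. Denote by $\psi$, $U_t$ and $\E$ the restrictions of $\omega$, $\alpha_t$ and $E$ to $N$. Then $(N,\psi)$ is a pair and $(U_t)_{t\in\R}$ is a group of $\psi$-preserving $*$-automorphisms of $N$. By \eqref{eq:bimodule}, \eqref{eq:corner} and $(2)$, the normal map $\E$ is an expectation for $J$ and
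$$
\E U_tJ=T_t,\qquad t\geq0.
$$
The map $J$ is normal. Indeed, if $x_i\uparrow x$ in $M$, the positive element $J(x)-\sup_iJ(x_i)$ is annihilated by the faithful state $\psi$, because $\psi\circ J=\phi$. Since $\phi\circ\E=\psi$, Takesaki's theorem shows, as recalled in Section \ref{sec:prelim}, that $J$ is an embedding and $\E=J^*$.

\smallskip
\noindent\textit{Continuity.} Let $N$ act on the GNS space of $\psi$, with cyclic and separating vector $\xi$. The formula $V_ta\xi=U_t(a)\xi$ defines unitaries with $U_t(a)=V_taV_t^*$. For $x\in M$ and $s\leq t$ we have $\psi\big(U_sJ(x)^*\,U_tJ(x)\big)=\phi(x^*T_{t-s}(x))$, and so
\begin{equation}
\label{eq:increment}
\big\|U_tJ(x)\xi-U_sJ(x)\xi\big\|^2=2\operatorname{Re}\phi\big(x^*(x-T_{t-s}(x))\big).
\end{equation}
The right-hand side tends to $0$ with $t-s$. As $\xi$ is cyclic for $N'$, the bounded function $t\mapsto U_tJ(x)$ is strongly continuous. Translates, sums and products of bounded strongly continuous functions are strongly continuous, so $t\mapsto U_t(a)$ is strongly continuous for every $a\in N_0$. Thus $t\mapsto V_t\eta$ is continuous for $\eta$ in the dense subspace $N_0\xi$, hence for every $\eta$. It follows that, for every $a\in N$, the bounded function $t\mapsto V_taV_t^*$ is strongly continuous, and therefore weak* continuous.
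\end{proof}

It remains to average the chains of Lemma \ref{lem:chain}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal F$ be the set of nonempty finite subsets of $\R$, directed by inclusion. Choose an ultrafilter $\mathcal U$ on $\mathcal F$ containing all the sets $\{F:F\supset F_0\}$, $F_0\in\mathcal F$, and an invariant mean $\mu$ on $\ell^\infty(\R)$. Define a state $m$ on $\ell^\infty(\mathcal F\times\R)$ by
$$
m(g)=\mu\Big(s\mapsto\lim_{F\to\mathcal U}g(F,s)\Big).
$$
We also write $m[g(F,s)]$ for this number. It is unchanged by a translation of the variable $s$.

For each $F\in\mathcal F$, take $(P_F,\psi_F)$ and $(j_{F,s})_{s\in F}$ from Lemma \ref{lem:chain}. For $s\notin F$, put $j_{F,s}=j_{F,\min F}$. Let $A$ be the $\mathrm{C}^*$-algebra of all bounded families $a=(a_{F,s})_{(F,s)\in\mathcal F\times\R}$ with $a_{F,s}\in P_F$. Define a group of $*$-automorphisms $\alpha_t$ of $A$, a unital $*$-homomorphism $j\co M\to A$ and a map $E\co A\to M=(M_*)^*$ by
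$$
\alpha_t(a)_{F,s}=a_{F,s+t},\qquad
j(x)_{F,s}=j_{F,s}(x),\qquad
\rho(E(a))=m\big[\rho\big(j_{F,s}^*(a_{F,s})\big)\big]\quad(\rho\in M_*).
$$
Each $j_{F,s}^*$ is an expectation for $j_{F,s}$. So $E$ is unital and positive, and it satisfies \eqref{eq:bimodule} because $\rho(x\,\cdot\,y)$ belongs to $M_*$ whenever $\rho$ does.

We check the two conditions of Proposition \ref{prop:repair}. First, $\phi\circ j_{F,s}^*=\psi_F$ does not depend on $s$. Hence
\begin{equation}
\label{eq:omega}
\omega(a)=\phi(E(a))=m\big[\psi_F(a_{F,s})\big]
\end{equation}
is invariant under $\alpha_t$. Second, for $t\geq0$, $x\in M$ and $\rho\in M_*$,
$$
\rho\big(E\alpha_tj(x)\big)=m\big[\rho\big(j_{F,s}^*\,j_{F,s+t}(x)\big)\big]=\rho(T_t(x)).
$$
Indeed, for fixed $s$, the expression in brackets equals $\rho(T_t(x))$ as soon as $F\supset\{s,s+t\}$, by \eqref{eq:chain}. Proposition \ref{prop:repair} now applies.
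\end{proof}

\begin{rk}
If $\phi$ is a trace, then so is $\psi$. Indeed, $\sigma^\phi$ is trivial and each $U_tJ$ is an embedding, so $\sigma^\psi$ fixes the generators of $N$.
\end{rk}

\begin{rk}
Replace $\R$ by $\Z$ and omit the continuity step. The same proof shows that every factorizable Markov map $T$ satisfies $T^k=J^*U^kJ$ for all $k\geq0$, with an embedding $J$ and a state preserving $*$-automorphism $U$. This is the implication from factorizability to dilatability in \cite[Theorem 4.4]{HaM}.
\end{rk}

\section{The Markov property}
\label{sec:markov}

Keep the dilation $(N,\psi,(U_t),J)$ just constructed. For $s\in\R$, let $N_{\leq s}$ be the von Neumann algebra generated by the $U_rJ(M)$ with $r\leq s$. It is invariant under $\sigma^\psi$, so it is the range of a normal $\psi$-preserving conditional expectation $\E_{\leq s}$. The following identity is the one that defines a standard Markov dilation in \cite{CJSZ}. It is not part of the statement of \cite{Arh}.

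\begin{prop}
For all real numbers $s\leq t$, we have $\E_{\leq s}U_tJ=U_sJT_{t-s}$.
\end{prop}

\begin{proof}
We first claim that the chains built in Lemma \ref{lem:chain} satisfy
\begin{equation}
\label{eq:markov}
\psi_F\big(b\,j_{F,t}(x)\big)=\psi_F\big(b\,j_{F,s}(T_{t-s}(x))\big)
\end{equation}
for $x\in M$, $s\leq t$ in $F$, and $b$ in the algebra generated by the $j_{F,v}(M)$ with $v\in F$, $v\leq s$. We follow the induction in that lemma, with its notation, and write $\chi$ for the new state. The only nontrivial new case is $s\in F$ and $t=u$, where $b$ is replaced by $K_1(b)$. Since $K_1^*K_2J_1=j_rT_{u-r}$, the induction hypothesis gives
$$
\chi\big(K_1(b)\,K_2J_1(x)\big)=\psi_F\big(b\,j_r(T_{u-r}(x))\big)=\psi_F\big(b\,j_s(T_{u-s}(x))\big)=\chi\big(K_1(b)\,K_1j_s(T_{u-s}(x))\big).
$$
This proves the claim.

Now let $t\geq0$ and $a=\alpha_{r_1}j(x_1)\cdots\alpha_{r_n}j(x_n)$ with all $r_i\leq0$. By \eqref{eq:markov}, the $(F,s)$-coordinates of $a\,\alpha_tj(x)$ and of $a\,j(T_t(x))$ have the same value under $\psi_F$ whenever $F$ contains $s$, $s+t$ and all the $s+r_i$. By \eqref{eq:omega}, the two elements have the same value under $\omega$. The support $p$ commutes with every $\alpha_rj(M)$, so we obtain
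$$
\psi\big(c\,U_tJ(x)\big)=\psi\big(c\,JT_t(x)\big)
$$
for $c=pa=U_{r_1}J(x_1)\cdots U_{r_n}J(x_n)$. By linearity and normality, this holds for all $c\in N_{\leq0}$. Hence $d=\E_{\leq0}U_tJ(x)-JT_t(x)\in N_{\leq0}$ satisfies $\psi(d^*d)=0$, so $d=0$. The general case follows from $\E_{\leq s}=U_s\E_{\leq0}U_{-s}$.
\end{proof}

\end{document}
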